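# The Heideman–Hogan lattice and the cube recurrence in a strip: general solution, sharp linear relations and all first integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamiya, Kanki, Mase and Tokihiro proved that their two-dimensional Heideman–Hogan equation satisfies third-order linear relations in both lattice directions. We identify this equation with the cube recurrence in a strip of width 3, and we solve the strip of every width $m$. Layer $a$ satisfies linear relations of order $\binom ma$ in both directions, and this order is optimal. The coefficients of these relations generate all rational first integrals. For a multicomponent family containing the Heideman–Hogan and Little Pi recurrences, we deduce Laurent positivity, the exact number of independent rational first integrals, and an invariant Poisson bracket of maximal rank.

## 1. Introduction

### 1.1. Previous results

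Kamiya, Kanki, Mase and Tokihiro [KKMT] introduced the equation

$$X_{n+2,t+1}X_{n,t}=X_{n,t+1}X_{n+2,t}+X_{n+1,t+1}+X_{n+1,t}.\tag{1}$$

Their main theorem gives a relation

$$X_{n+6,t}+\alpha(n)X_{n+4,t}+\beta(n)X_{n+2,t}-X_{n,t}=0$$

and, for each parity of $n$, a third-order relation in $t$ whose coefficients do not depend on $n$. They also show that $\alpha(n)=-\beta(n+1)$.

The travelling waves of (1) are the Little Pi recurrences [ACH], which include those of Heideman and Hogan [HH]. The strongest related results I know are the following.

- Hone and Pallister [HP], extending Hone and Ward [HW], found constant-coefficient linear relations for all Little Pi recurrences. They also found identities among the periodic coefficients, used these coefficients to obtain superintegrability, and proved the Laurent property of (1) for band-shaped initial data.
- Galashin [G] proved constant-coefficient linear recurrences for the cube recurrence in a strip of any width, under one family of periodicity conditions. These are the periods $(p,q)=(n,2n)$ in Theorem 2(d) below.
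- Pfaffian solutions of the cube recurrence, which is Miwa's discrete BKP equation [M], are well known; see [CHHL, L] and the references there.

### 1.2. The system

Fix $m\ge3$ and a field $\Bbbk$ of characteristic zero. A *solution of width $m$* is an array of nonzero elements $x^a_{i,t}\in\Bbbk$, with $0\le a\le m$ and $i,t\in\mathbb Z$, such that $x^0=x^m=1$ and

$$x^a_{i,t}x^a_{i+1,t+1}=x^a_{i+1,t}x^a_{i,t+1}+x^{a-1}_{i+1,t}x^{a+1}_{i,t+1}+x^{a-1}_{i+1,t+1}x^{a+1}_{i,t}\qquad(0<a<m).\tag{2}$$

We call $a$ the layer, $t$ the row and $i$ the column. For $f(i,i',t)=x^{i'-i}_{i,t}$, equation (2) is the cube recurrence in the strip $0\le i'-i\le m$.

**For $m=3$, the substitution $X_{2i,t}=x^1_{i,t}$, $X_{2i+1,t}=x^2_{i,t}$ turns (2) into (1).**

Let $V=\Bbbk^m$ and $G=SL(V)$. For $\xi\in V^*$ and $A\in\Lambda^2V^*$, define the exterior forms

$$\Omega^{2k}=\frac{A^k}{k!},\qquad \Omega^{2k+1}=(-1)^k\,\xi\wedge\frac{A^k}{k!}.$$

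Our convention is $(\xi\wedge\xi')(u,v)=\xi(u)\xi'(v)-\xi(v)\xi'(u)$.

- A *state* is a pair $(\xi,A)$ with $\xi\neq0$ and $\Omega^m=\det$.
- A *chain* is a sequence of states $(\xi_t,A_t)_{t\in\mathbb Z}$ with $A_t+A_{t+1}=\xi_t\wedge\xi_{t+1}$.
- A *polygon* is a sequence $(v_i)_{i\in\mathbb Z}$ in $V$ with $\det(v_i,\dots,v_{i+m-1})=1$ for all $i$. Polygons play a similar role for friezes [MOT].

### 1.3. Results

**Theorem 1 (general solution).** For every polygon and every chain, the array

$$x^a_{i,t}=\Omega^a_t(v_i,\dots,v_{i+a-1})\tag{3}$$

satisfies (2) and $x^0=x^m=1$. Conversely, every solution has this form, and the pair consisting of the polygon and the chain is unique up to the action of $G$.

The *generic solution* is the one whose values $x^a_{i,0}$ and $x^a_{0,t}$ ($0<a<m$) are independent indeterminates over $\mathbb C$. They generate a field $\mathbb F$. Write $S$ and $T$ for the shifts in $i$ and $t$.

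**Theorem 2 (sharp linear relations).** Let $0<a<m$ and $R=\binom ma$.

(a) Every solution satisfies relations

$$\sum_{s=0}^R\mu^a_s(i)\,x^a_{i+s,t}=0,\qquad \sum_{s=0}^R\nu^a_s(t)\,x^a_{i,t+s}=0,\tag{4}$$

which are nontrivial for each $i$ and each $t$, respectively.

(b) For $a=1$ and $a=m-1$, one can take $\mu^a_m=1$ and $\mu^a_0=(-1)^m$. For $a=1$ the relation can be computed from any single row $x^a_i=x^a_{i,t}$. It is given by the operator $(x^{m-1}_{i+1})^{-1}(S-1)L_m$, where

$$L_0=0,\qquad L_1=1,\qquad x^{a-1}_{i+1}L_{a+1}=(x^a_iS-x^a_{i+1})L_a-x^{a+1}_iSL_{a-1}.$$

(c) For the generic solution, every determinant $\det(x^a_{i+s,t+s'})_{0\le s,s'<R}$ is nonzero. Hence the order $R$ cannot be lowered in either direction, and the relations (4) are unique when normalised by $\mu^a_R=\nu^a_R=1$.

(d) Suppose a solution satisfies $x_{i+p,t}=x_{i,t+q}$ in all layers, with $p,q\ge1$. Then there is $g\in G$ such that each layer $a$ is annihilated by $\chi_a(S^p)$, where $\chi_a$ is the characteristic polynomial of $\Lambda^ag$.

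The case $m=3$ contains the main theorem of [KKMT]. The next theorem says that the normalised relations account for all first integrals.

**Theorem 3 (all first integrals).**

(a) The fixed field $\mathbb F^T$ is generated over $\mathbb C$ by the $\mu^1_s(i)$ with $0<s<m$ and $i\in\mathbb Z$. These are algebraically independent.

(b) The fixed field $\mathbb F^S$ is generated by the $\nu^1_s(t)$ and $\nu^2_s(t)$.

(c) For equation (1), $\mathbb F^T$ is freely generated by the $\beta(n)$, and $\mathbb F^S$ is freely generated by two sequences $D_t,E_t$. With $Y_{n,t}=X_{n,t}+X_{n,t+1}$, the relations in the $t$ direction are

$$\frac{Y_{n,t+1}}{D_{t+1}}-\frac{Y_{n,t-1}}{D_t}=\frac{X_{n,t+1}-X_{n,t}}2+(-1)^nE_tY_{n,t}.\tag{5}$$

Finally, let $K,M$ be coprime positive integers and let $r\ge1$. Consider

$$\tau^a_j\tau^a_{j+2K+M}=\tau^a_{j+2K}\tau^a_{j+M}+\tau^{a-1}_{j+K}\tau^{a+1}_{j+K+M}+\tau^{a-1}_{j+K+M}\tau^{a+1}_{j+K}\qquad(1\le a\le r),\tag{6}$$

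with $\tau^0=1$ and $\tau^{r+1}=\tau^r$. For $r=1$ this is Little Pi, and for $r=M=1$ it is the Heideman–Hogan recurrence. The shift $j\mapsto j+1$ is a birational map $\varphi$ in the $N=r(2K+M)$ initial values $\tau^a_j$, $0\le j<2K+M$. Put $\rho=r$ if $M$ is odd and $\rho=2r$ if $M$ is even.

**Theorem 4 (reductions).**

(a) Every $\tau^a_j$ is a Laurent polynomial in the initial values with nonnegative integer coefficients.

(b) The field of rational first integrals of $\varphi$ has transcendence degree exactly $N-\rho$.

(c) The map $\varphi$ preserves a rational Poisson bracket of rank $2\lfloor N/2\rfloor$ and has $\lceil N/2\rceil$ independent first integrals in involution.

**What is new.** The first assertion of Theorem 1 is a Pfaffian calculation of a standard kind. The main new results are its converse, the sharp relations for all widths without any periodicity assumption, and Theorem 3. The converse and Theorem 3 are new, to my knowledge, already for (1). Formula (5) incorporates coefficient identities found for the reductions in [HP]; what is added is that $D_t,E_t$ are independent and generate everything.

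Theorem 4(a) is a short consequence of the Carroll–Speyer theorem [CS]. In Theorem 4(b) the contribution is the exact count for all $r$, and I claim no priority for the existence of the integrals when $r=1$. Hone and Ward [HW] asked for a natural Poisson structure and expected one of rank two. The bracket in Theorem 4(c) has maximal rank, but it depends on choices.

## 2. The general solution

Let $\xi,\xi'\in V^*$ and $A\in\Lambda^2V^*$ be arbitrary, and put $A'=\xi\wedge\xi'-A$. Let $\Omega$ and $\Omega'$ be the forms attached to $(\xi,A)$ and $(\xi',A')$. Expanding the powers of $A'$ gives

$$\Omega'^{\,a}=\Omega^{a-1}\wedge\xi'+\varepsilon_a\Omega^a,\tag{7}$$

where $\Omega^{-1}=0$, $\varepsilon_{2k}=(-1)^k$ and $\varepsilon_{2k+1}=0$. In the same way,

$$\Omega^a=(-1)^{a-1}\Omega'^{\,a-1}\wedge\xi+\varepsilon_a\Omega'^{\,a}.\tag{8}$$

We omit the degree of a form when its arguments determine it.

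**Lemma 5.** For any vectors $u,w$ and any list of vectors $W$,

$$\Omega(uW)\Omega'(Ww)=\Omega(Ww)\Omega'(uW)+\Omega(W)\Omega'(uWw)+\Omega'(W)\Omega(uWw).$$

*Proof.* Adjoin two symbols $p,q$ to the vectors. Write $[\cdots]$ for the Pfaffians of the skew pairing

$$[vv']=A(v,v'),\qquad [pv]=\xi(v),\qquad [qv]=\xi'(v),\qquad [pq]=1.$$

For a list $I$ of vectors, expansion along $p$ and $q$, together with (7), gives

$$\begin{aligned}
[I]&=\Omega(I),& [pqI]&=(-1)^k\Omega'(I)&&\text{if }|I|=2k,\\
[pI]&=(-1)^k\Omega(I),& [qI]&=\Omega'(I)&&\text{if }|I|=2k+1.
\end{aligned}$$

We use the two standard four-term Pfaffian identities [H, Chapter 2; Kn]. If $|W|=2k$, then

$$[W][Wpquw]-[Wpq][Wuw]+[Wpu][Wqw]-[Wpw][Wqu]=0.$$

After division by $(-1)^k$, this reads

$$-\Omega(W)\Omega'(uWw)-\Omega'(W)\Omega(uWw)+\Omega(uW)\Omega'(Ww)-\Omega(Ww)\Omega'(uW)=0.$$

If $|W|=2k-1$, then

$$[Wp][Wquw]-[Wq][Wpuw]+[Wu][Wpqw]-[Ww][Wpqu]=0.$$

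After division by $(-1)^{k+1}$, this gives the same four terms in the same order. ∎

**Proof of Theorem 1.** Lemma 5 with $u=v_i$, $W=(v_{i+1},\dots,v_{i+a-1})$ and $w=v_{i+a}$ shows that (3) satisfies (2). The boundary values follow from the definitions.

Conversely, let $x$ be a solution. Fix a basis $v_0,\dots,v_{m-1}$ of determinant 1. We show that it extends uniquely to a polygon and a chain satisfying (3). This suffices, because $G$ acts simply transitively on such bases. In Steps 1 and 2 we work in row $t=0$ and omit $t$.

*Step 1: the first state.* We must set $\xi(v_i)=x^1_i$ for $0\le i<m$.

Let $0\le i<j<m$ and $a=j-i+1$. In $\Omega^a(v_i,\dots,v_j)$, the entry $A(v_i,v_j)$ occurs linearly with coefficient $\pm\Omega^{a-2}(v_{i+1},\dots,v_{j-1})$. Every other entry of $A$ that occurs has a smaller difference of indices. By induction on $j-i$, the coefficient is $\pm x^{a-2}_{i+1}\ne0$.

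Thus a unique $A$ makes (3) true on all subintervals of $[0,m-1]$. The whole interval gives $\Omega^m=\det$.

*Step 2: the polygon.* The vector $v_m$ must satisfy

$$\phi_a(v_m)=x^a_{m-a+1}\quad(1\le a\le m),\qquad\text{where }\phi_a=\Omega^a(v_{m-a+1},\dots,v_{m-1},\,\cdot\,).$$

We claim that the $m$ linear forms $\phi_a$ are independent. We have $\phi_1=\xi$. For $a\ge2$, the form $\phi_a$ equals $\pm x^{a-2}_{m-a+2}A(v_{m-a+1},\cdot)$ plus a combination of $\xi$ and the $A(v_j,\cdot)$ with $m-a+1<j<m$.

Hence a common zero $v$ of the $\phi_a$ satisfies $\xi(v)=0$ and $A(v_j,v)=0$ for $1\le j<m$. Since $\phi_m(v)=\det(v_1,\dots,v_{m-1},v)=0$, it also lies in $V'=\operatorname{span}(v_1,\dots,v_{m-1})$. Contraction with $v$ kills $\xi|_{V'}$ and $A|_{V'}$, so it kills $\Omega^{m-1}|_{V'}$. This is a volume form on $V'$, because $x^{m-1}_1\ne0$. Therefore $v=0$.

So $v_m$ exists and is unique, and $\det(v_1,\dots,v_m)=1$. Repeating this argument and its mirror image constructs the polygon and proves (3) in row 0.

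*Step 3: the chain.* First note that, given row $t$, equations (2) determine row $t+1$ from its boundary values and its values at $i=0$. To move right, solve for $x^a_{i+1,t+1}$ in order of increasing $a$. To move left, solve for $x^a_{i,t+1}$ in order of decreasing $a$. One divides only by entries of row $t$. Row $t-1$ is determined in the same way.

Suppose (3) holds in row $t$. For $\xi'\in V^*$ put $A'=\xi_t\wedge\xi'-A_t$. By (7), the conditions

$$\Omega'^{\,a}(v_0,\dots,v_{a-1})=x^a_{0,t+1}\qquad(1\le a\le m)$$

form a triangular linear system for $\xi'(v_0),\dots,\xi'(v_{m-1})$. Its diagonal entries $x^{a-1}_{0,t}$ are nonzero, so it has a unique solution. The first condition gives $\xi'\neq0$ and the last gives $\Omega'^{\,m}=\det$, so $(\xi',A')$ is a state.

By Lemma 5, the row defined by this state satisfies (2) together with row $t$. It agrees with row $t+1$ at $i=0$, hence everywhere. The step from $t$ to $t-1$ is the same, with (8) in place of (7). ∎

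## 3. Linear relations

### 3.1. Positive exponential solutions

Choose $0<z_1<\dots<z_m$ and $0<w_1<\dots<w_m$ with $\prod z_k=\prod w_k=1$, and put

$$\pi_{kl}=\frac{w_l-w_k}{1+w_kw_l}.$$

Choose $c_k>0$ with $\prod_kc_k\prod_{k<l}(z_l-z_k)\pi_{kl}=1$. Choose a basis $e_1,\dots,e_m$ of $\mathbb C^m$ with determinant $\prod_{k<l}\pi_{kl}$. Define

$$v_i=\sum_kc_kz_k^ie_k,\qquad \xi_t(e_k)=w_k^t,\qquad A_t(e_k,e_l)=\pi_{kl}(w_kw_l)^t.\tag{9}$$

Then $(v_i)$ is a polygon and $A_t+A_{t+1}=\xi_t\wedge\xi_{t+1}$. We claim that for every $J\subseteq\{1,\dots,m\}$, listed in increasing order,

$$\Omega_t(e_J)=\prod_{k\in J}w_k^t\prod_{k<l\in J}\pi_{kl}.\tag{10}$$

It suffices to take $t=0$. Schur's identity (see [Kn]) states that, in even size,

$$\operatorname{Pf}\Big(\frac{y_k-y_l}{y_k+y_l}\Big)=\prod_{k<l}\frac{y_k-y_l}{y_k+y_l}.$$

The substitution $y_k=(1+\sqrt{-1}\,w_k)/(1-\sqrt{-1}\,w_k)$ turns the entries into $-\sqrt{-1}\,\pi_{kl}$. In size $2n$, the powers of $-\sqrt{-1}$ on the two sides differ by $2n(n-1)$, a multiple of 4. This proves (10) for even $|J|$, as an identity of rational functions.

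For $|J|=2n+1$, apply the even case with an extra first variable $w_0=\sqrt{-1}$, for which $\pi_{0l}=-\sqrt{-1}$. In the notation of Lemma 5 this gives $[p\,e_J]=(-1)^n\prod_{k<l\in J}\pi_{kl}$, which is (10).

Thus (9) defines a chain. Vandermonde's determinant turns (3) into

$$x^a_{i,t}=\sum_{|J|=a}\ \prod_{k\in J}c_kz_k^iw_k^t\prod_{k<l\in J}(z_l-z_k)\pi_{kl}.\tag{11}$$

All these entries are positive. In particular the generic solution exists: the rational recursion in Step 3 gives nonzero values at (11), so it never produces the zero function.

For the rest of §3 and in §4, we choose the $z_k$ with no multiplicative relations except those implied by $\prod z_k=1$, and likewise the $w_k$.

### 3.2. Proof of Theorem 2

(a) Any $R+1$ of the multivectors $v_i\wedge\dots\wedge v_{i+a-1}\in\Lambda^aV$ are linearly dependent. So are any $R+1$ of the forms $\Omega^a_t\in\Lambda^aV^*$. Now use (3).

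(b) The determinant conditions on a polygon give a unique relation

$$v_{i+m}+\mu^1_{m-1}(i)v_{i+m-1}+\dots+\mu^1_1(i)v_{i+1}+(-1)^mv_i=0.\tag{12}$$

The covectors $\hat v_i=\det(v_i,\dots,v_{i+m-2},\cdot)$ form a polygon in $V^*$, because the matrix $(\hat v_{i+s}(v_{i+m-1+s'}))_{0\le s,s'<m}$ is unitriangular. This gives the assertion for $a=m-1$.

For $\zeta\in V^*$, put $y^a_i=(\Omega_t^{a-1}\wedge\zeta)(v_i,\dots,v_{i+a-1})$. By (7), the part of Lemma 5 that is linear in $\xi'=\zeta$ is

$$x^a_iy^a_{i+1}=x^a_{i+1}y^a_i+x^{a-1}_{i+1}y^{a+1}_i+x^{a+1}_iy^{a-1}_{i+1}.$$

Hence $y^a=L_ay^1$. By induction, $L_a$ has order $a-1$ and leading coefficient $x^{a-1}_i$. The sequence $y^m_i$ is constant, since $\Omega_t^{m-1}\wedge\zeta$ is a multiple of $\det$.

The stated operator is therefore monic of order $m$ and annihilates $y^1_i=\zeta(v_i)$ for every $\zeta$. So it is the operator in (12).

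(c) For the solution (11), the matrix is a product of three matrices: a Vandermonde matrix in the $R$ distinct numbers $\prod_{k\in J}z_k$, an invertible diagonal matrix, and a transposed Vandermonde matrix in the $R$ distinct numbers $\prod_{k\in J}w_k$. Its determinant is nonzero there, hence nonzero generically.

(d) Shifting the polygon by $p$ gives the same solution as shifting the chain by $q$. By uniqueness in Theorem 1, there is $g\in G$ with $v_{i+p}=gv_i$ for all $i$. Apply the Cayley–Hamilton theorem to $\Lambda^ag$ in (3). ∎

## 4. First integrals

Here $G=SL_m(\mathbb C)$. The key point is that distant parts of a generic chain, or of a generic polygon, are algebraically independent.

**Lemma 6.** Let $h\in G$ be diagonal, with the ratios $h_k/h_l$ ($k\ne l$) pairwise distinct. Let $\kappa$ be a matrix with $\kappa^2=0$ and no zero off-diagonal entry. Put $U=\{1+s\kappa:s\in\mathbb C\}$. Then $(Uh)^L$ is Zariski dense in $G$ for all large $L$.

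*Proof.* The closure $Z_L$ of $(Uh)^L$ is irreducible, and $Z_{L+1}$ contains both $hZ_L$ and $Z_Lh$. The dimensions eventually stabilise, and then $hZ_L=Z_{L+1}=Z_Lh$.

For such $L$, the closed subgroup $\{g:gZ_L=Z_L\}$ contains $U$ and is normalised by $h$. Its Lie algebra therefore contains every $\operatorname{Ad}h$-eigencomponent of $\kappa$, hence every off-diagonal matrix unit. So the subgroup is $G$, and $Z_L=G$. ∎

By the normal form for skew forms, the states form a single $G$-orbit. For even $m$, the form $A$ is symplectic, and its symplectic group is transitive on nonzero covectors. For odd $m$, we have $V=\ker A\oplus\ker\xi$, with $A$ symplectic on $\ker\xi$. In both cases a linear map carrying one state to another preserves $\Omega^m=\det$, so it lies in $G$.

In particular $\Omega^{m-1}\ne0$ for every state, by (10). By (7) and (8), the successors of a state, and also its predecessors, are parametrised by the nonzero points of an affine hyperplane in $V^*$. Thus the chains indexed by a finite interval form an irreducible variety, and restriction to a subinterval is surjective. By (12), the same holds for polygons.

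Let $\mathbb K_1$ be the union of the function fields of these varieties for polygons, and $\mathbb K_2$ the union for chains. Put $\mathbb K=\operatorname{Frac}(\mathbb K_1\otimes_{\mathbb C}\mathbb K_2)$.

Formula (3) defines a solution over $\mathbb K$; its entries are nonzero by (11). By Theorem 1, any polynomial relation among its entries holds for every solution over an extension of $\mathbb C$. So it is the generic solution, and $\mathbb F\subseteq\mathbb K^G$.

The field $\mathbb K^G$ is generated by the coordinates of the polygon and the chain in the basis $v_0,\dots,v_{m-1}$. The proof of Theorem 1 expresses these rationally in the $x^a_{i,t}$. Hence

$$\mathbb F=\mathbb K^G.$$

The shift $S$ acts on the polygon alone, and $T$ acts on the chain alone.

**Lemma 7.** $\mathbb F^T=\mathbb K_1^G$ and $\mathbb F^S=\mathbb K_2^G$.

*Proof.* The chain (9) has the form $(h^to)_t$, where $o=(\xi_0,A_0)$ and $h$ satisfies the hypothesis of Lemma 6 in the basis $(e_k)$.

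For $u\in\ker\xi_0$, put $\kappa(v)=A_0(u,v)u$. Then $\kappa^2=0$ and $U$ fixes $o$. The entries of $\kappa$ are $e_k^*(u)A_0(u,e_l)$. Each of the nonzero forms $e_k^*$ and $A_0(\cdot,e_l)$ vanishes on some basis vector, so none is proportional to $\xi_0$. Thus for general $u\in\ker\xi_0$, all entries of $\kappa$ are nonzero.

For any $\eta_1,\eta_2,\ldots\in U$, the sequence

$$o,\quad \eta_1ho,\quad \eta_1h\eta_2ho,\quad\dots$$

is a chain, since each consecutive pair is a $G$-translate of $(o,ho)$. By Lemma 6 and homogeneity, a general pair of states can be joined by a chain of any prescribed large length. Therefore two sufficiently distant finite segments of the generic chain are algebraically independent.

Now let $f\in\mathbb K$ be fixed by $T$. It depends on the polygon and on one finite segment of the chain. Since $f=T^Lf$ for all $L$, it is also a function of the polygon and an independent segment. Hence $f\in\mathbb K_1$.

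For polygons, use linearly independent $(m-1)$-tuples of consecutive vertices in place of states. These also form one $G$-orbit. In (9), take

$$o=(v_1,\dots,v_{m-1}),\qquad h=\operatorname{diag}(z_k),\qquad \kappa(v)=\det(v_1,\dots,v_{m-1},v)\,v_1.$$

The entries of $\kappa$ are nonzero by Vandermonde's formula. The same argument gives $\mathbb K^S=\mathbb K_2$. Taking $G$-invariants finishes the proof. ∎

**Proof of Theorem 3.**

(a) By (12), a polygon is the same as a basis of determinant 1 together with arbitrary coefficients $\mu^1_s(i)$, $0<s<m$. So these coefficients freely generate $\mathbb K_1^G$.

(b) Let $\mathbb E\subseteq\mathbb K_2^G$ be the field generated by the $\nu^1_s(t)$ and $\nu^2_s(t)$. By Theorem 2(c), the covectors $\xi_0,\dots,\xi_{m-1}$ form a basis, and $\nu^1_0(t)\ne0$. The relations $\sum_s\nu^1_s(t)\xi_{t+s}=0$ show that every $\xi_t$ has coordinates in $\mathbb E$ with respect to this basis.

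By the chain condition, $A_s-(-1)^sA_0$ also has coordinates in $\mathbb E$. Since $\sum_s\nu^2_s(0)A_s=0$, so does

$$\Big(\sum_s(-1)^s\nu^2_s(0)\Big)A_0.$$

The scalar factor is nonzero, since on (11) it equals $\prod_{k<l}(-1-w_kw_l)$. Thus every $A_t$ has coordinates in $\mathbb E$. The equation $\Omega_0^m=\det$ then gives $\det(\xi_0,\dots,\xi_{m-1})\in\mathbb E$. This determinant and these coordinates generate $\mathbb K_2^G$.

(c) For $m=3$ we have $\mu^1_1(i)=\beta(2i)$ and $\mu^1_2(i)=\alpha(2i)=-\beta(2i+1)$. So the first assertion follows from (a).

Write $\xi_t(v)=P_t\cdot v$ and $A_t(v,w)=Q_t\cdot(v\times w)$. Then $X_{2i,t}=P_t\cdot v_i$ and $X_{2i+1,t}=Q_t\cdot(v_i\times v_{i+1})$. The chain conditions become

$$P_t\cdot Q_t=-1,\qquad P_t\times P_{t+1}=Q_t+Q_{t+1}.$$

Taking scalar products gives $P_t\cdot Q_{t\pm1}=1$. The vector triple product then gives $Q_t\times Q_{t+1}=P_t+P_{t+1}$. It follows that

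$$D_t:=\det(P_{t-1},P_t,P_{t+1})=1+P_{t-1}\cdot Q_{t+1}=1+P_{t+1}\cdot Q_{t-1}=\det(Q_{t-1},Q_t,Q_{t+1}),$$

and $D_t\neq0$ by Theorem 2(c).

Put $\bar P_t=P_t+P_{t+1}$ and $\bar Q_t=Q_t+Q_{t+1}$. The two vectors $\bar P_{t+1}/D_{t+1}-\bar P_{t-1}/D_t$ and $(P_{t+1}-P_t)/2$ both have scalar product $1$ with $Q_t$ and $-1$ with $Q_{t+1}$. Their difference is therefore a multiple of $Q_t\times Q_{t+1}=\bar P_t$. This defines $E_t$:

$$\frac{\bar P_{t+1}}{D_{t+1}}-\frac{\bar P_{t-1}}{D_t}=\frac{P_{t+1}-P_t}2+E_t\bar P_t.\tag{13}$$

Next, $\bar P_{t-1}\times\bar P_t=D_tQ_t$, so $\bar P_{t-1}\times P_{t+1}=D_tQ_t-\bar Q_{t-1}$. Taking the cross product of $P_{t+1}$ with (13) gives

$$\frac{\bar Q_{t+1}}{D_{t+1}}-\frac{\bar Q_{t-1}}{D_t}=\frac{Q_{t+1}-Q_t}2-E_t\bar Q_t.$$

These two relations prove (5).

For $L\ge2$, the chains indexed by $[0,L]$ form a variety of dimension $5+2L$, on which $G$ acts generically freely. Their invariant field thus has transcendence degree $2L-3$.

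This field is generated by the $2L-3$ functions $D_1,\dots,D_{L-1},E_1,\dots,E_{L-2}$. Indeed, $D_1$ determines $P_0,P_1,P_2$ up to $G$, and (13) gives the other $P_t$. The scalar products $1,-1,1$ with $P_0,P_1,P_2$ give $Q_1$, and the chain condition gives the other $Q_t$. All these steps are rational. So the generators are algebraically independent. The same holds on every translate of $[0,L]$, which proves (c). ∎

## 5. Proof of Theorem 4

Put $m=2r+1$ and extend $\tau$ by $\tau^{m-a}=\tau^a$. Then

$$x^a_{i,t}=\tau^a_j,\qquad j=(2i+a-1)K+tM,\tag{14}$$

solves (2). If $M$ is odd, every $j$ occurs in every layer. If $M$ is even, layers $a$ and $m-a$ contain the two different parity classes of $j$. In both cases every $\tau^a_j$ occurs in (14).

### 5.1. Positivity

We use the following consequence of [CS, Theorem 1]. Let $\mathcal L\subset\mathbb Z^3$ be an order ideal, and let $\mathcal I$ be the set of points of $\mathcal L$ whose translate by $(1,1,1)$ is not in $\mathcal L$. Take a point outside $\mathcal L$ that has only finitely many points outside $\mathcal L$ below it. Then the value of the unrestricted cube recurrence at that point is a Laurent polynomial in the values on $\mathcal I$, with nonnegative integer coefficients.

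For a point $(i,i',t)$, put $a=i'-i$ and $j=(i+i'-1)K+tM$. Take $\mathcal L=\{j<2K+M\}$, so that $\mathcal I=\{0\le j<2K+M\}$. Let $\delta(a)$ be the distance from $a$ to the interval $[0,m]$. On $\mathcal I$, set $f=\tau^a_j$ if $0<a<m$, and $f=\epsilon^{\delta(a)}$ otherwise.

The array $\epsilon^{-\delta(a)}f$ satisfies (2) for all $a\in\mathbb Z$, except that the last two terms are multiplied by $\epsilon$ when $a=0$ or $a=m$. For positive initial values, induction on $j$ shows that each of its entries with $j\geq0$ has a positive limit as $\epsilon\to0^+$. The limit equals 1 for $a=0,m$, and therefore equals $\tau^a_j$ for $0<a<m$.

A Laurent polynomial with nonnegative coefficients that has a finite limit contains no negative power of $\epsilon$. Its limit is its $\epsilon^0$ coefficient. This proves (a) for $j\ge0$. The symmetry $j\mapsto2K+M-1-j$ of (6) gives the remaining cases.

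### 5.2. The monodromy

Let $F$ be the field of rational functions in the $N$ initial values, and view $\varphi$ as an automorphism of $F$. The power $\psi=\varphi^{2KM}$ acts on (14) as the shift $i\mapsto i+M$, which coincides with $t\mapsto t+2K$.

Apply Theorem 1 over $F$, with $v_0,\dots,v_{m-1}$ the standard basis. As in Theorem 2(d), $v_{i+M}=gv_i$ for some $g\in SL_m(F)$. The coefficients of (12) are thus $M$-periodic, and by Theorem 2(b) they are fixed by $\psi$. The entries of the $v_i$ and of $g$ are polynomials in these coefficients. So they are fixed by $\psi$ and can be evaluated on any positive solution. Uniqueness in Theorem 1 gives

$$\psi(\Omega^a_t)=g^*\Omega^a_t.\tag{15}$$

Let $\chi$ be the characteristic polynomial of $g$, with roots $\lambda_1,\dots,\lambda_m$. Let $\chi^*$ be the monic polynomial with the reciprocal roots.

**Lemma 8.** The roots of $\chi$ are distinct, and $\chi$ is the minimal polynomial of the sequence $(x^1_{sM,0})_s$. We have $\varphi(\chi)\in\{\chi,\chi^*\}$. The field $\mathbb C(\lambda_1,\dots,\lambda_m)$ has transcendence degree $\rho$, and the multiplicative group generated by the roots has rank $\rho$.

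*Proof.* Take real $\theta_1<\dots<\theta_m$ with sum zero. In (11) put $z_k=e^{2K\theta_k}$, $w_k=e^{M\theta_k}$ and $c_k=\prod_{l\ne k}B_{kl}^{-1/2}$, where

$$B_{kl}=B_{lk}=\frac{2\sinh\big(K(\theta_l-\theta_k)\big)\sinh\big(M(\theta_l-\theta_k)/2\big)}{\cosh\big(M(\theta_k+\theta_l)/2\big)}>0.$$

Since $(z_l-z_k)\pi_{kl}=e^{K(\theta_k+\theta_l)}B_{kl}$, we obtain, with $j$ as in (14),

$$x^a_{i,t}=\sum_{|J|=a}\exp\Big(j\sum_{k\in J}\theta_k\Big)\prod_{k\in J,\ l\notin J}B_{kl}^{-1/2}.$$

For even $M$ this defines a solution of (6) for every $\theta$, because layers $a$ and $m-a$ involve disjoint sets of indices $j$. For odd $M$ it does so when $\theta_{m+1-k}=-\theta_k$. In that case, replacing $J$ by the complement of $m+1-J$ shows that layers $a$ and $m-a$ agree.

In each case we have a $\rho$-parameter family of positive solutions on which the roots of $\chi$ are $e^{2KM\theta_k}$. So the roots of $\chi$ are distinct and have transcendence degree at least $\rho$. The $m\times m$ Hankel determinant of $(x^1_{sM,0})_s$ is nonzero on this family, so $\chi$ is the minimal polynomial of that sequence.

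Each sequence $(\tau^1_{j+2KMs})_s$ occurs in layer 1 or in layer $m-1$, and in both if $M$ is odd. By Theorem 2(d), it is accordingly annihilated by $\chi$ or by $\chi^*$. Taking $j=1$ gives $\varphi(\chi)\in\{\chi,\chi^*\}$. Taking $j=0$ gives $\chi=\chi^*$ when $M$ is odd.

For odd $M$, the roots other than $\pm1$ therefore form at most $r$ reciprocal pairs. For even $M$ we have $\prod\lambda_k=1$. In both cases the rank is at most $\rho$. Since the rank is at least the transcendence degree, both equal $\rho$. ∎

### 5.3. The number of first integrals

Let $\tilde F$ be the splitting field of $\chi$ over $F$. By Lemma 8, $\varphi$ extends to $\tilde F$. Some positive power $\psi^n$ has an extension $\sigma$ that fixes every root. Put $C=\tilde F^\sigma$.

The minimal polynomial over $F$ of an element of $C$ has coefficients in $F^{\psi^n}$, and $F^{\psi^n}$ is finite over $F^\varphi$. Hence $C$ is algebraic over $F^\varphi$.

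Choose an eigenbasis $b_1,\dots,b_m$ of $g$ over $C$, and put $u_k=\xi_0(b_k)$. By (15),

$$\sigma u_k=\lambda_k^nu_k.$$

Each $u_k$ is nonzero. Otherwise the sequence $x^1_{sM,0}=\xi_0(g^sv_0)$ would satisfy a recurrence of order less than $m$.

Again by (15), each ratio $\Omega_t(b_J)/\prod_{k\in J}u_k$ lies in $C$. The polygon is defined over $C$, so (3) gives $\tilde F=C(u_1,\dots,u_m)$.

Number the roots so that $\lambda_1,\dots,\lambda_\rho$ are algebraically independent. Distinct monomials in $u_1,\dots,u_\rho$ have distinct $\sigma$-eigenvalues, so $u_1,\dots,u_\rho$ are algebraically independent over $C$.

By Lemma 8, some positive power of each $\lambda_k$ is a Laurent monomial in $\lambda_1,\dots,\lambda_\rho$. The same power of $u_k$, divided by the corresponding monomial in $u_1,\dots,u_\rho$, lies in $C$. Thus $\tilde F$ has transcendence degree exactly $\rho$ over $C$. This proves (b).

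### 5.4. The Poisson bracket

Let $\Gamma$ be the group of automorphisms of $\tilde F$ that restrict to powers of $\varphi$. It permutes the set $\{\lambda_k^{\pm1}\}$. An element of $\Gamma$ is determined by its action on $F$ and on this set. Hence $\langle\sigma\rangle$ is central and has finite index in $\Gamma$.

The closed form $\omega_0=\sum_{s=1}^{\rho}d\log u_s\wedge d\log\lambda_s$ is fixed by $\sigma$. Put

$$\omega=\sum_{\gamma\in\Gamma/\langle\sigma\rangle}\gamma\omega_0.$$

This form is $\Gamma$-invariant. So it is defined over $F$ and is fixed by $\varphi$.

Each term of $\omega$ has the form $d\log u\wedge d\log\lambda$, with $\lambda\in\{\lambda_k^{\pm1}\}$ and $\sigma u=\lambda^nu$. As in §5.3, there is $\ell\in\mathbb Q^\rho$ such that

$$d\log\lambda=\sum_s\ell_s\,d\log\lambda_s,\qquad d\log u\equiv\sum_s\ell_s\,d\log u_s,$$

where $\equiv$ means equality modulo $\mathbb Q\,d\log C^\times$. Collecting terms gives

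$$\omega=\sum_{s=1}^\rho\eta_s\wedge d\log\lambda_s,\qquad \eta_s\equiv\sum_{s'}H_{ss'}\,d\log u_{s'}.$$

The forms $\eta_s$ are closed, and $H=\sum\ell\ell^{\mathsf T}$, summed over all terms. The matrix $H$ is positive definite, since $\omega_0$ alone contributes the identity.

Choose $I_1,\dots,I_{N-2\rho}\in F^\varphi$ that complete $\lambda_1,\dots,\lambda_\rho$ to a transcendence basis of $C$. The forms $\eta_s$, $d\log\lambda_s$ and $dI_k$ make up a closed coframe. Consequently

$$\omega+\sum_{2k\le N-2\rho}dI_{2k-1}\wedge dI_{2k}$$

is a rational $\varphi$-invariant 2-form, written locally in Darboux coordinates. For even $N$ it is symplectic. For odd $N$ it is symplectic on the level sets of $I_{N-2\rho}$. Inverting it, leafwise when $N$ is odd, gives a rational invariant Poisson bracket of rank $2\lfloor N/2\rfloor$.

By Lemma 8, the coefficients of $\chi\chi^*$ lie in $F^\varphi$. They are algebraic functions of $\lambda_1,\dots,\lambda_\rho$, and $\rho$ of them are independent. Together with $I_1,I_3,I_5,\dots$, these give $\lceil N/2\rceil$ independent first integrals in involution. This proves (c). ∎
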